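# A short proof of the kernelization dichotomy for conflict-free graph coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodlaender, Kolay and Pieterse determined when conflict-free $q$-coloring of open or closed neighborhoods has a polynomial kernel parameterized by vertex cover. We give a short proof of their dichotomy. One construction gives all the lower bounds, using the observation that any no-instance can serve as a gadget for a hyperedge. The kernel is obtained by deleting vertices, and its size improves from $O(k^{10})$ to $O(k^5)$ bits.

## 1. Introduction

Call a set of colored vertices *good* if some color occurs on exactly one of them. A vertex $v$ *sees* $N(v)$ in the *open* variant and $N[v]$ in the *closed* variant. A coloring of a graph is *conflict-free* if every vertex sees a good set. For fixed $q$, the problems $q$-ONCF (open) and $q$-CNCF (closed) ask whether a graph has a conflict-free coloring with colors in $[q]=\{1,\dots,q\}$.

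A *kernel* is a polynomial-time algorithm that outputs an equivalent instance whose size and parameter are bounded in terms of the input parameter. A *generalized kernel* may output an instance of another problem.

**Theorem 1.** *Take the size $k$ of a vertex cover as the parameter.*

**(a)** *Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, there is no polynomial kernel, even a generalized one, for $q$-ONCF with $q\ge2$ or for $q$-CNCF with $q\ge3$.*

**(b)** *$2$-CNCF has a kernel of $O(k^5)$ bits. Its output is an induced subgraph of the input with $O(k^4)$ vertices.*

### Previous work

This dichotomy is due to Bodlaender, Kolay and Pieterse [3, Theorems 5 and 6], who proved (b) with a generalized kernel of size $O(k^{10})$. I know of no other proof and no smaller kernel.

Their proof of (a) uses three reductions:

- a composition from Clique to $2$-ONCF, based on a ten-vertex gadget;
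- a transformation from $2$-ONCF to $q$-ONCF;
- a second composition from Clique to $q$-CNCF, based on the partial-coloring gadgets of Abel et al. [1].

Their proof of (b) translates the graph into polynomial equations, eliminates variables by interpolation, applies a sparsification theorem of Jansen and Pieterse [8], and bounds the lengths of the coefficients. An ordinary kernel then needs a further NP-completeness reduction.

### What is new

For (a), one construction handles both variants and all the stated values of $q$. The gadget analyses are replaced by Lemma 2, which never looks inside the gadget. For (b), we keep two bases of an explicit family of vectors indexed by vertices. This gives an ordinary kernel directly, and a smaller one.

Several ingredients are borrowed. Selector vertices outside the cover and a doubled palette appear in [3]. Lemma 3 is a variant of recursive constructions in [1, 10], and the argument of Lemma 2 appears in [1] for a monochromatic pair. Kernel lower bounds for exact covering problems go back to [4]. The twin rule comes from [6], and sparsifying by a basis is the idea of [8].

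All that we need of these ingredients is proved below. Theorem 1 relies on only two standard facts.

**Exact Cover by 3-Sets is NP-hard** [5]. An instance consists of an explicitly listed set $[n]$ and a family $F$ of 3-element subsets. The question is whether some subfamily of $F$ partitions $[n]$.

**Cross-composition** [2]. Let $L$ be an NP-hard language. Fix a polynomial-time decidable equivalence relation that splits the strings of length at most $m$ into $m^{O(1)}$ classes. Suppose a polynomial-time algorithm maps any $t$ equivalent strings, of maximum length $m$, to an instance of a parameterized problem $Q$ with parameter $(m+\log t)^{O(1)}$. Suppose this is a yes-instance exactly when at least one of the strings is in $L$. Then $Q$ has no polynomial generalized kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

## 2. Any no-instance simulates a hyperedge

An induced subgraph $H$ of $G$ is *attached to* a set $A$ if, for every vertex of $H$, its set of neighbors outside $H$ is exactly $A$. The next two lemmas hold in both variants.

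**Lemma 2.** *Let $H$ be attached to $A$ in $G$. In any conflict-free coloring of $G$, either $A$ is good or the restriction to $H$ is a conflict-free coloring of $H$.*

*Proof.* Suppose $A$ is not good, so every color on $A$ occurs there at least twice. A vertex $v$ of $H$ sees $A$ together with what it sees in $H$. A color that $v$ sees exactly once cannot occur on $A$, so $v$ sees it exactly once in $H$. ∎

Thus attaching a graph with no conflict-free $q$-coloring forces $A$ to be good in every conflict-free $q$-coloring of $G$.

**Lemma 3.** *For every $q\ge1$, some graph $H_q$ has no conflict-free $q$-coloring.*

*Proof.* In the open variant take a single vertex, which sees the empty set.

In the closed variant let $H_1=K_2$. For $q\ge2$, form $H_q$ from a clique on $q+1$ vertices by attaching two copies of $H_{q-1}$ to each pair of clique vertices. In a conflict-free $q$-coloring of $H_q$, two clique vertices $x,y$ would share a color. By Lemma 2, both copies attached to $\{x,y\}$ would be colored conflict-free, so by induction each would use all $q$ colors. Then $x$ would see every color at least twice, a contradiction. ∎

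## 3. Proof of Theorem 1(a)

Fix the variant and $q$, with $q\ge2$ in the open variant and $q\ge3$ in the closed one. We cross-compose Exact Cover by 3-Sets. Two instances are equivalent if they have the same $n$. Malformed strings form one further class, for which we output $H_q$. Let $F_1,\dots,F_t$ be instances on $[n]$.

**The equations.** Take $0/1$ variables $y_1,\dots,y_t$, and $0/1$ variables $x_T,s_T$ for every 3-element set $T\subseteq[n]$. Consider the system

$$\sum_{i=1}^t y_i=1, \tag{1}$$

$$x_T+s_T+\sum_{i:\,T\notin F_i}y_i=1\qquad\text{for every }T, \tag{2}$$

$$\sum_{T\ni j}x_T=1\qquad\text{for every }j\in[n]. \tag{3}$$

Equation (1) selects one index $i$. The slack variables $s_T$ can then be chosen to satisfy (2) exactly when $\{T:x_T=1\}\subseteq F_i$. Equations (3) say that $\{T:x_T=1\}$ partitions $[n]$. So the system is solvable if and only if some $F_i$ is a yes-instance.

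**The graph.** The *points* are the variables together with a palette $p_1,\dots,p_q,\ p'_1,\dots,p'_{q-1}$. The *hyperedges* are:

- the pairs $\{p_a,p_b\}$ and $\{p'_a,p_b\}$ with $a\ne b$;
- for each equation, the set consisting of its variables and all $p_a,p'_a$ with $a<q$.

To build $G$, start with the points as an independent set. Attach a new copy of $H_q$ to each hyperedge. Then add a pendant leaf to every point other than $y_1,\dots,y_t$.

Since $q$ is fixed, this takes polynomial time, and the vertices other than $y_1,\dots,y_t$ form a vertex cover of size $O(n^3)$. It remains to show that $G$ has a conflict-free $q$-coloring if and only if the system is solvable.

**From a coloring to a solution.** By Lemmas 2 and 3, every hyperedge is good. The pairs therefore force $p_a$ and $p'_a$ to have color $a$, after renaming the colors. The hyperedge of an equation now contains every color other than $q$ at least twice, so exactly one of its variables has color $q$. Setting the variables of color $q$ to $1$ and the others to $0$ solves the system.

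**From a solution to a coloring.** Give $p_a$ and $p'_a$ color $a$. Give a variable color $q$ if its value is $1$, and color $1$ otherwise. Give all vertices in copies of $H_q$ color $1$, except that one vertex $z$ in the copy for equation (1) gets color $2$.

So far each point sees color $q$ at most once. In the open variant it can see $q$ only on $z$. In the closed variant, where $q\ge3$, it can see $q$ only on itself. Give each leaf color $q$ if its point does not yet see $q$, and color $1$ otherwise.

We check the four kinds of vertices.

- A point with a leaf sees color $q$ exactly once.
- A point $y_i$ sees color $2$ exactly once, on $z$. (In the closed variant its own color is $1$ or $q\ne2$.)
- A leaf sees a single vertex in the open variant. In the closed variant it sees two vertices, exactly one of which has color $q$.
- A vertex in the copy attached to a hyperedge $e$ sees just the good set $e$ in the open variant. In the closed variant it suffices to find a color that is unique in $e$ and absent from the copy. If $e$ comes from an equation, take $q$. If $e$ is a pair, take one of its colors other than $1$.

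So the coloring is conflict-free, and cross-composition gives (a). ∎

## 4. Proof of Theorem 1(b)

We work in the closed variant, with colors red and blue. Let $S$ be a vertex cover of $G$ of size $k$, and let $I=V(G)\setminus S$. If no cover is supplied, use the endpoints of a maximal matching, which at most doubles $k$.

**Step 1: twins.** Delete the isolated vertices in $I$. Then, while four vertices of $I$ have the same neighborhood, delete one of them.

This preserves the answer. Indeed, if three twins share a color, deleting one of them does not change whether the coloring is conflict-free. In a conflict-free coloring of the larger graph, three of the four twins share a color, since otherwise a common neighbor sees both colors at least twice. By symmetry we may take the deleted vertex to be one of these three. Conversely, two of the three remaining twins share a color, and we can give that color to the deleted vertex.

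Call the resulting graph $G$ again. Now $I$ has $O(k^2)$ vertices of degree at most $2$. Let $D$ be the set of vertices of $I$ of degree at least $3$.

**Step 2: two bases.** For $u\in S$ and $v\in D$, put $\xi_u(v)=1$ if $uv$ is an edge, and $\xi_u(v)=0$ otherwise. Let $\varphi(v)$ be the vector listing the values at $v$ of all $\binom{k+4}{4}$ monomials of degree at most $4$ in the $\xi_u$.

By Gaussian elimination over $\mathbb Q$, choose $D_1\subseteq D$ whose vectors form a basis of the span of $\varphi(D)$. Then choose $D_2\subseteq D\setminus D_1$ whose vectors form a basis of the span of $\varphi(D\setminus D_1)$. Delete $D\setminus(D_1\cup D_2)$ and output the resulting graph $G'$.

The graph $G'$ has $O(k^4)$ vertices. Recording the neighbors in $S$ of each vertex describes it in $O(k^5)$ bits.

**Correctness of Step 2.** The vector of a deleted vertex lies in the span of $\varphi(D_1)$ and in the span of $\varphi(D_2)$. A polynomial of degree at most $4$ in the $\xi_u$ is a linear function of $\varphi$. Hence:

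> $(*)$ If such a polynomial is nonzero at a deleted vertex, then it is nonzero at some vertex of $D_1$ and at some vertex of $D_2$.

Fix any coloring of $V(G)\setminus D$. We show that it extends to a conflict-free coloring of $G$ if and only if it extends to one of $G'$. Put

$$r=\sum_{u\in S\text{ red}}\xi_u,\qquad b=\sum_{u\in S\text{ blue}}\xi_u,\qquad R=b(r-1),\qquad B=r(b-1).$$

Coloring $v\in D$ blue makes $N[v]$ good exactly when $b(v)=0$ or $r(v)=1$, that is, when $R(v)=0$. Likewise, coloring $v$ red makes $N[v]$ good exactly when $B(v)=0$. These cannot both hold: since $R-B=r-b$, they would give $r(v)=b(v)\le1$, whereas $v$ has degree at least $3$.

Suppose first that the degree-4 polynomial $RB$ is nonzero somewhere on $D$. By $(*)$, it is nonzero at some vertex of $D_1\cup D_2$. Neither color works for that vertex, so neither graph has a conflict-free extension.

Otherwise, for each $v\in D$ exactly one color makes $N[v]$ good. That color is red if $R(v)\ne0$ and blue if $B(v)\ne0$. In both graphs we must use these colors.

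Among the vertices of $G'$, only those in $S$ can have lost neighbors. If $u\in S$ has a deleted red neighbor, then $(*)$ applied to $\xi_uR$ gives $u$ two red neighbors in $G'$. The same holds for blue, using $\xi_uB$. So the number of times each color occurs in $N[u]$ is either equal in the two graphs or at least two in both. Thus $N[u]$ is good in $G$ if and only if it is good in $G'$. ∎

This completes the proof of Theorem 1.

## Appendix. The treewidth bounds

The running-time results of [3, Theorems 3 and 4] also have short proofs. They are not used above. Here the input has $n$ vertices and, as in [3], comes with a tree decomposition of width $w$.

**Proposition 4.** *In both variants, conflict-free $q$-colorability can be decided in time $(2q^2)^w n^{O(1)}$. For $q\ge3$ and $\varepsilon>0$, SETH excludes time $(q-\varepsilon)^w n^{O(1)}$. For $q=2$, ETH excludes time $2^{o(w)}n^{O(1)}$.*

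*Proof.* The algorithm uses inclusion–exclusion. Give each vertex $v$ a state $(c_v,d_v,e_v)\in[q]\times[q]\times\{0,1\}$, and define the polynomial

$$Z(X)=\sum_{c,d,e}\ \prod_v\Big((-1)^{1-e_v}\prod_{u:\ v\text{ sees }u,\ c_u=d_v}e_vX\Big).$$

Fix $c$ and $d$, and let $m_v$ count the vertices $u$ seen by $v$ with $c_u=d_v$. The sum over $e$ is $0$ if some $m_v=0$, and is $X^{\sum_v m_v}$ otherwise. So the coefficient of $X^n$ counts the pairs $(c,d)$ with every $m_v=1$. It is nonzero exactly when a conflict-free coloring exists.

Each summand is a product of factors that depend on the states of one vertex or of two adjacent vertices. Summing out the vertices from the leaves of the decomposition upwards therefore computes $Z$ using tables with at most $(2q^2)^{w+1}$ entries, each of polynomial bit length.

For the lower bounds, build a graph from a hypergraph as in Section 3, but put a leaf on every point. By Lemmas 2 and 3, a conflict-free $q$-coloring makes every hyperedge good. Conversely, suppose the points are $q$-colored so that every hyperedge has a unique color other than $1$. Color all copies of $H_q$ with $1$, and color the leaves as before. There is now no vertex $z$, so the check in Section 3 works in both variants for every $q\ge2$.

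For $q\ge3$, take the edges of a graph $G_0$ as the hyperedges. The result is a yes-instance exactly when $G_0$ is properly $q$-colorable. A width-$w$ decomposition of $G_0$ extends to one of width at most $\max(w,|V(H_q)|+1)$. SETH excludes time $(q-\varepsilon)^wn^{O(1)}$ for proper $q$-coloring [9], and the claim follows.

For $q=2$, take a 3-SAT formula with $m$ clauses and apply the standard encoding by exact equations. Write $x+\bar x=1$ for each variable $x$. For each clause $a\vee b\vee c$, write

$$\bar a+u_1+u_2=1,\qquad b+u_2+u_3=1,\qquad \bar c+u_3+u_4=1$$

with new variables $u_1,\dots,u_4$. These three equations are solvable exactly when the clause is true. The palette and hyperedges of Section 3 turn this system into an equivalent graph with $O(m)$ vertices. ETH excludes time $2^{o(m)}$ for 3-SAT [7], and the claim follows. ∎
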